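\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hp}{\widehat{\mathfrak p}}
\newcommand{\gS}{\mathcal S}
\newcommand{\gZ}{\mathcal Z}
\newcommand{\gN}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bbk}{\Bbbk}
\newcommand{\vth}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\bp}{\boldsymbol p}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
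\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\trdeg}{tr.deg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The index of periodic contractions]{Periodic contractions, twisted current algebras,
and the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g_{(0)}$ be the contraction of a semisimple Lie algebra $\g$ defined by an automorphism
$\vth$ of finite order. Panyushev and Yakimova established the equality $\ind\g_{(0)}=\rk\g$ for
several families of pairs $(\g,\vth)$ and conjectured it in general. We prove it for all pairs by
one short argument, based on a lemma about matrices over a valuation ring. No classification is
used, and neither is the Elashvili conjecture. We also give short case-free proofs of their theorems
that $\g_{(0)}$ is determined by the support of the Kac diagram, that it is often a parabolic
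contraction, and that $\gN$-regular automorphisms admit good generating systems.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Poisson-commutative subalgebras of a symmetric algebra give rise to integrable systems on coadjoint
orbits, and many such subalgebras come from pencils of compatible Poisson brackets. The size of the
subalgebra is governed by the ranks of the brackets in the pencil. For linear brackets, this leads to
the problem of computing the index of certain non-reductive Lie algebras.

Throughout, $\bbk$ is an algebraically closed field of characteristic zero, $\g$ is a semisimple Lie
algebra of rank $l$ over $\bbk$, and $\vth$ is an automorphism of $\g$ of finite order $m$.
In~\cite{py21}, Panyushev and Yakimova attach to $\vth$ a pencil of brackets and a
Poisson-commutative subalgebra $\gZ(\g,\vth)\subset\gS(\g)$. One member of the pencil is the
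\emph{periodic contraction} $\g_{(0)}$ of $\g$, and their main results on $\gZ(\g,\vth)$ are
conditional on the equality
\begin{equation}\label{eq:main}
   \ind\g_{(0)}=\rk\g .
\end{equation}
Panyushev had proved~\eqref{eq:main} for involutions~\cite{p07}, and for those $\vth$ whose
eigenspace $\g_1$ contains a regular element of $\g$~\cite{p09}. The paper~\cite{PY} is devoted to
$\g_{(0)}$. Its principal results are the following.

{\bf (A)} Equality~\eqref{eq:main} holds if $m=3$; if $m=4,5$ and semisimple elements are dense in
$\g_1$; if $\vth$ is inner and has a nonzero Kac label at a node with mark $1$ (this includes the inner
automorphisms of $\mathfrak{sl}_n$ and those of odd order of $\mathfrak{sp}_{2n}$); and if $\g$ is
$\mathfrak{so}_N$ or of type $\mathsf G_2$. The general case is Conjecture~3.1 in~\cite{PY}.

{\bf (B)} For simple $\g$, the algebra $\g_{(0)}$ is determined by the set of nodes with nonzero Kac
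labels. If $\vth$ is inner and this set contains a node with mark $1$, then $\g_{(0)}$ is a parabolic
contraction \cite[Theorems 4.1, 4.7, 5.2]{PY}.

{\bf (C)} If $\g_1$ contains a regular nilpotent element, then every set of $\vth$-generators of
$\gS(\g)^\g$ is a good generating system \cite[Theorem 7.8]{PY}.

The proof of (A) in \cite{PY} treats the families separately. It relies on (B), on Vinberg's theory
of $\vth$-groups, on the index of parabolic contractions~\cite{sel}, and on the Elashvili conjecture,
whose proof includes computer calculations, see~\cite{CM}. Yakimova added further cases
in~\cite{Y24}. We know of no earlier proof of \eqref{eq:main} in general.

\subsection{}
Our main result, Theorem~\ref{thm:index}, is that \eqref{eq:main} holds for {\bf every} $\vth$. This
contains (A) and settles the conjecture. The proof needs none of the tools just listed, and it runs as
follows. The algebra $\g_{(0)}$ is the reduction of a twisted current algebra $P$ modulo the parameter
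$u$. A generic linear function on $P$ defines an alternating form of corank $l$ over a ring of power
series in $u$, and we have to show that the corank does not jump at $u=0$. A jump would produce two
tangent vectors to an adjoint orbit on which the Kirillov--Kostant form has a pole. But a matrix over a
valuation ring can be made triangular over that ring once its eigenvalues are available, and this
excludes the pole (Lemma~\ref{lm:key}).

In Section~\ref{sect:kac}, we derive (B) from the fact that the coefficients of an affine root all have
the same sign. Inner and outer automorphisms are handled together. In Section~\ref{sect:ggs}, we
obtain (C) by taking differentials at one point. The proofs of (A), (B), and (C) are independent of each
other, and no result of \cite{PY} is used in them.

Several of the ideas have earlier sources. The description of $\g_{(0)}$ as a truncated current algebra
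is due to Panyushev~\cite{p09}; see also~\cite{py25}. Lemma~\ref{lm:key} is a matrix version of the
classical fact that the symplectic forms of the regular semisimple orbits extend over the
Grothendieck--Springer resolution, cf.~\cite[Chap.~3]{CG}. Reducing to a Borel subalgebra in order to
prove an isotropy statement, and then deducing a dimension formula, is the method of
Ginzburg~\cite{G} for the global nilpotent cone; its parahoric version appears in~\cite{BKV}.
Section~\ref{sect:kac} rests on Kac's realisation of affine algebras~\cite{kac} and on the familiar
principle that a parahoric subalgebra depends only on a facet. The use of Kostant's regularity
criterion at a point of $\g_1$ is in the spirit of~\cite{p05,p09}.

\section{Preliminaries on periodic contractions and current algebras}

The proof of the main theorem requires only Sections~\ref{subs:index} and~\ref{subs:current}.

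\subsection{Periodic contractions and the index}\label{subs:index}
Fix a primitive $m$-th root of unity $\zeta$. For $j\in\BZ$, let $\g_j$ be the $\zeta^j$-eigenspace of
$\vth$, so that $\g_{j+m}=\g_j$. The Killing form $\kappa$ pairs $\g_j$ non-degenerately with
$\g_{-j}$, and $\kappa(\g_i,\g_j)=0$ if $i+j\notin m\BZ$. The Lie algebra $\g_{(0)}$ is the vector
space $\g$ with the bracket
\[
  [y,z]_{(0)}=\begin{cases}[y,z], & i+j<m,\\ 0, & i+j\ge m,\end{cases}
  \qquad y\in\g_i,\ z\in\g_j,\ \ 0\le i,j\le m-1 .
\]
(For a reductive algebra, the centre splits off from both $\g$ and $\g_{(0)}$ as an abelian direct
summand. Hence \eqref{eq:main} for reductive algebras follows from the semisimple case.)

The \emph{index} of a Lie algebra $\q$ is the least corank of the forms $\xi([\ ,\,])$ with
$\xi\in\q^*$. Let $K\supset\bbk$ be a field, and call $\xi\in\q^*\otimes K$ \emph{generic} if its
coordinates are algebraically independent over $\bbk$. For such $\xi$, a minor of the form
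$\xi([\ ,\,])$ vanishes only if it vanishes identically on $\q^*$. So this form has corank $\ind\q$.

\subsection{The twisted current algebra}\label{subs:current}
For a field $K\supset\bbk$, put $u=t^m$, $R=K[[u]]$, and
\[
   L=\Bigl\{\sum_j y_jt^j\in\g\otimes K((t)) \Bigm| y_j\in\g_j\otimes K\Bigr\}.
\]
Let $P\subset L$ consist of the series with $y_j=0$ for $j<0$, and $P^+\subset L$ of those with
$y_j=0$ for $j\le0$. Bases of the spaces $\g_0,\g_1t,\dots,\g_{m-1}t^{m-1}$ together form a basis of
$P$ over $R$, and also of $\g\otimes K((t))$ over $K((t))$. Comparing brackets, we see that
\begin{equation}\label{eq:quot}
    P/uP\simeq\g_{(0)}\otimes K .
\end{equation}
The form $\langle v,z\rangle:=u^{-1}\kappa(v,z)$ on $L$ takes values in $K((u))$, and
\begin{equation}\label{eq:dual}
    P^+=\{v\in L\mid \langle v,P\rangle\subset R\}.
\end{equation}
Indeed, $\kappa(P^+,P)\subset K((u))\cap tK[[t]]=uR$. Conversely, if the lowest term of $v$ is
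$v_jt^j$ with $j\le0$, then $\kappa(v,wt^{-j})$ has a nonzero constant term for some $w\in\g_{-j}$, and
$wt^{-j}\in P$.

\subsection{Poisson-commutative subalgebras and good generating systems}\label{subs:pc}
The pencil of \cite{py21} consists of the brackets $[\ ,\,]_{(0)}+c\,([\ ,\,]-[\ ,\,]_{(0)})$ with
$c\in\bbk\cup\{\infty\}$. The algebra $\gZ(\g,\vth)$ is generated by the Poisson centres of the members
of index $l$, and its subalgebra $\gZ_\times$ by those of the members with $c\ne0,\infty$.

Give $\g_i$ the degree $i$ for $0\le i\le m-1$. The resulting degree on $\gS(\g)$ is called the
\emph{$\vp$-degree}. For $H\in\gS(\g)$, write $H^\bullet$ for its top component and $\deg_\vp H$ for
the $\vp$-degree of $H^\bullet$. Free homogeneous generators $H_1,\dots,H_l$ of $\gS(\g)^\g$ are called
\emph{$\vth$-generators} if they are eigenvectors of $\vth$. They form a \emph{good generating system}
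({\sf g.g.s.}) if, in addition, $H_1^\bullet,\dots,H_l^\bullet$ are algebraically independent.

\subsection{Kac diagrams}\label{subs:kac}
Let $\g$ be simple, and let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$ with
eigenspaces $\g_j^{(\sigma)}$. Put $\hg=\bigoplus_{j\in\BZ}\g^{(\sigma)}_js^j\subset\g[s,s^{-1}]$ and,
in this setting, $u=s^r$. Evaluation at $s=1$ is a surjective homomorphism $\ev\colon\hg\to\g$ with
kernel $(u-1)\hg$. Let $I$ be the set of nodes of the corresponding affine Dynkin diagram (twisted if
$r>1$), with marks $n_i$. We need the following standard facts~\cite[\S\S\,8.3--8.6]{kac}.
\begin{itemize}
\item[\sf (K1)] There is a Lie algebra grading $\hg=\bigoplus_\alpha\hg^\alpha$ by the lattice
$\bigoplus_{i\in I}\BZ\alpha_i$. If $\hg^\alpha\ne0$, then the coordinates of $\alpha$ are all $\ge0$
or all $\le0$. Moreover, $u\hg^\alpha=\hg^{\alpha+r\delta}$, where $\delta=\sum n_i\alpha_i$.
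\item[\sf (K2)] Let $\bp=(p_i)_{i\in I}$ be non-negative integers with greatest common divisor $1$ (the
\emph{Kac labels}). Define a linear function $d$ by $d(\alpha_i)=p_i$, and put $m=d(r\delta)$. There is
an automorphism $\vth_{\bp}$ of order $m$ acting on $\ev(\hg^\alpha)$ by $\zeta^{d(\alpha)}$. Each
automorphism of finite order is conjugate to some $\vth_{\bp}$, with $r=1$ for the inner ones. Labels
related by a symmetry of the diagram give conjugate automorphisms.
\end{itemize}
If $r=1$, then $I=\{0,\dots,l\}$, $n_0=1$, and $\alpha_1,\dots,\alpha_l$ are the simple roots of $\g$.
Here $\hg^{\gamma+k\delta}=\g^\gamma u^k$, where $\gamma$ is a root of $\g$ or zero. In this case, the
symmetries of the diagram permute the nodes with mark $1$ transitively.

\section{On the index of periodic contractions}\label{sect:index}

We begin with a statement about matrices. Derivations are applied to them entry by entry.

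\begin{lm}\label{lm:key}
Let $\BF$ be a valued field with valuation ring $\co$, and let $\partial_1,\partial_2$ be derivations
of\/ $\BF$ preserving $\co$. Suppose that $X\in\Mat_n(\co)$ is diagonalisable over $\BF$ and that
\[
   \partial_1X=[Y_1,X],\qquad \partial_2X=[Y_2,X]
\]
for some $Y_1,Y_2\in\Mat_n(\BF)$. Then $\tr(X[Y_1,Y_2])\in\co$.
\end{lm}

\begin{proof}
Take a basis of $\BF^n$ consisting of eigenvectors of $X$, ordered so that equal eigenvalues are
adjacent. Divide the first vector by a coordinate of least valuation, and subtract multiples of it from
the later vectors to clear that coordinate. Do the same with the second vector, and so on. The new
vectors are the columns of a matrix $C$ over $\co$, which is unitriangular up to a permutation of rows.
Thus $C\in\mathrm{GL}_n(\co)$.

The flag defined by the basis has not changed. Therefore $X'=C^{-1}XC$ is block upper triangular, and
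its diagonal blocks are scalar, with distinct scalars $\lambda_1,\lambda_2,\dots$\,. Let $\mathcal T$ be
the algebra of all block upper triangular matrices of this shape. Put
\[
   A_i=(\partial_iC)C^{-1}\in\Mat_n(\co),\qquad Z_i=C^{-1}(Y_i-A_i)C \qquad (i=1,2).
\]
The Leibniz rule gives $[Z_i,X']=\partial_iX'\in\mathcal T$. The eigenvalues of $\ad X'$ on
$\Mat_n(\BF)/\mathcal T$ are of the form $\lambda_a-\lambda_b$ with $a\ne b$, so they are nonzero. Hence
$Z_i\in\mathcal T$. The diagonal blocks of $[Z_1,Z_2]$ are then commutators, and so
$\tr(X'[Z_1,Z_2])=0$. In other words, $\tr(X[Y_1-A_1,Y_2-A_2])=0$. Expanding this and using
$[Y_i,X]=\partial_iX$, we get
\[
  \tr(X[Y_1,Y_2])=\tr(A_1\,\partial_2X)-\tr(A_2\,\partial_1X)-\tr(X[A_1,A_2]).
\]
All matrices on the right have entries in $\co$.
\end{proof}

\begin{thm}\label{thm:index}
For every automorphism $\vth$ of finite order, $\ind\g_{(0)}=\rk\g$.
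\end{thm}

\begin{proof}
{\sf (1)} \emph{A generic element of $P^+$.}
For each $j\ge1$, let $x_j$ be an element of $\g_j$ with indeterminate coordinates, new indeterminates
being used for each $j$. Let $K$ be an algebraic closure of the field they generate over $\bbk$. With
this $K$ in Section~\ref{subs:current}, put
\[
    x=\sum_{j\ge1}x_jt^j\in P^+ .
\]
Let $\BF=\bigcup_nK((t^{1/n}))$ be the field of Puiseux series, which is algebraically closed, and let
$\co=\bigcup_nK[[t^{1/n}]]$. The element $x$ has two properties.
\begin{itemize}
\item[\sf (a)] \emph{It is regular semisimple in $\g\otimes\BF$.} Let $\Delta(y)$ be the coefficient of
$\lambda^l$ in $\det(\lambda-\ad y)$. This nonzero polynomial on $\g$ is nonzero exactly at the regular
semisimple elements. Setting $x_j=0$ for $j>m$ and then $t=1$ turns $\Delta(x)$ into
$\Delta(x_1+\dots+x_m)\ne0$. Hence $\Delta(x)\ne0$.
\item[\sf (b)] \emph{For any $v\in P^+$, there is a $\bbk$-linear derivation $\partial$ of\/ $\BF$ with
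$\partial\co\subset\co$, $\partial t=0$, and $\partial x=v$.} Write $v=\sum v_jt^j$ and define $\partial$
on the indeterminates by $\partial x_j=v_j$. It extends to a derivation of $K$, because the
characteristic is zero. Let it act on Puiseux series coefficient by coefficient.
\end{itemize}

{\sf (2)} \emph{An alternating form.}
Consider
\[
   \omega(y,z)=\langle x,[y,z]\rangle=\langle[x,y],z\rangle .
\]
By \eqref{eq:dual}, this form is $R$-valued on $P$. Over $K((t))$, its kernel is the centraliser of $x$.
So it has corank $l$, by {\sf (a)}.

Modulo $u$, the function $\langle x,\cdot\,\rangle$ on $P$ becomes a linear function $\xi$ on
$\g_{(0)}\otimes K$, see~\eqref{eq:quot}. For $w\in\g_j$ with $0\le j\le m-1$, we have
$\xi(w)=\kappa(x_{m-j},w)$. Thus $\xi$ is generic. The reduction of $\omega$ modulo $u$ is
$\xi([\ ,\,]_{(0)})$, and therefore has corank $\ind\g_{(0)}$.

Since $R$ is a discrete valuation ring, $P$ has a basis $a_1,b_1,\dots,a_q,b_q,c_1,\dots,c_l$ such that
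$\omega(a_i,b_i)=-\omega(b_i,a_i)=u^{\nu_i}$ with $\nu_i\ge0$, while all other values of $\omega$ on basis
vectors are zero. (Choose two basis vectors on which $\omega$ has the least valuation, split off their
span, and repeat.) Consequently,
\[
    \ind\g_{(0)}=l+2\cdot\#\{i\mid\nu_i>0\}.
\]

{\sf (3)} \emph{All $\nu_i$ vanish.}
Fix $i$, and put $\nu=\nu_i$, $y_1=u^{-\nu}a_i$, $y_2=u^{-\nu}b_i$. Then $\omega(y_1,P)$ and
$\omega(y_2,P)$ lie in $R$. By \eqref{eq:dual}, this means that $[y_1,x]$ and $[y_2,x]$ lie in $P^+$. So
{\sf (b)} provides derivations with $\partial_1x=[y_1,x]$ and $\partial_2x=[y_2,x]$.

Apply Lemma~\ref{lm:key} to $X=t^{-1}\ad x$, $Y_1=\ad y_1$, and $Y_2=\ad y_2$, written in a basis of $\g$
over $\bbk$. Here $X$ has entries in $\co$ because $x\in P^+$, and it is diagonalisable by {\sf (a)}. We
obtain that
\[
    t^{-1}\kappa(x,[y_1,y_2])=t^{-1}u\,\omega(y_1,y_2)=t^{-1}u^{1-\nu}
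\]
belongs to $\co$. Hence $\nu=0$.
\end{proof}

\begin{rmk}
The vanishing of the $\nu_i$ says that $[x,P]=[x,L]\cap P^+$. This is an analogue, for the parahoric
subalgebra $P$, of Richardson's theorem~\cite{R} that a parabolic subgroup has a dense orbit in the
nilradical of its Lie algebra.
\end{rmk}

\begin{ex}
The automorphisms of order $4$ of $\mathsf F_4$ and of $\mathfrak{sp}_{2l}$ left open in
\cite[Example 3.8 and Remark 6.4]{PY} have contractions of index $4$ and $l$, respectively.
\end{ex}

The next statements are proved in \cite[Theorems 3.10, 4.3, 4.6]{py21} under
assumption~\eqref{eq:main}, which can now be dropped.

\begin{cl}\label{cor:pc}
For every $\vth$, one has $\trdeg\gZ(\g,\vth)=\frac12(\dim\g-\dim\g_0+\rk\g+\rk\g_0)$. If
$H_1,\dots,H_l$ is a {\sf g.g.s.}, then the nonzero $\vp$-homogeneous components of these polynomials
freely generate $\gZ_\times$.
\end{cl}

\section{Kac diagrams, $\BZ$-gradings, and parabolic contractions}\label{sect:kac}

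Here $\g$ is simple, $\vth=\vth_{\bp}$, and the notation is that of Section~\ref{subs:kac}. The
\emph{support} of $\bp$ is the set $\mathcal L=\{i\in I\mid p_i\ne0\}$.

\begin{thm}\label{thm:support}
Whether $\vth_{\bp}$ is inner or outer, the bracket $[\ ,\,]_{(0)}$ on $\g$ depends on $\bp$ only
through $\mathcal L$.
\end{thm}

\begin{proof}
Put $\hg(j)=\bigoplus_{d(\alpha)=j}\hg^\alpha$ and $\hp=\bigoplus_{j\ge0}\hg(j)$. Since
$u\hg(j)=\hg(j+m)$, the space $W=\bigoplus_{j=0}^{m-1}\hg(j)$ is complementary to $(u-1)\hg$ in $\hg$, and
also to $u\hp$ in $\hp$. Thus we have linear isomorphisms
\begin{equation}\label{eq:W}
    \g\xleftarrow{\ \ev\ }W\longrightarrow\hp/u\hp .
\end{equation}
By {\sf (K2)}, the first one takes $\hg(j)$ onto $\g_j$. Hence \eqref{eq:W} identifies $[\ ,\,]_{(0)}$
with the bracket of $\hp/u\hp$.

Let $\hg^\alpha\ne0$. By {\sf (K1)}, $d(\alpha)<0$ if and only if $\alpha$ has a negative coordinate at
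some node of $\mathcal L$. So $\mathcal L$ determines $\hp$. It then determines $W$ as well, for $W$ is the
sum of those $\hg^\alpha$ that lie in $\hp$ but not in $u\hp$.
\end{proof}

For a parabolic subalgebra $\p\subset\g$, the \emph{parabolic contraction} is the semi-direct product
$\p\ltimes(\g/\p)^{\sf ab}$, in which $\g/\p$ is an abelian ideal~\cite{sel}.

\begin{thm}\label{thm:parab}
If $\vth_{\bp}$ is inner and $\mathcal L$ contains a node with mark $1$, then $\g_{(0)}$ is a parabolic
contraction. If $0\in\mathcal L$, then $\g_{(0)}\simeq\p\ltimes(\g/\p)^{\sf ab}$, where $\p$ is the standard
parabolic subalgebra whose Levi subalgebra has the simple roots $\alpha_i$, $i\notin\mathcal L$.
\end{thm}

\begin{proof}
After a symmetry of the diagram, we may assume that $0\in\mathcal L$. The $\alpha_0$-coordinate of
$\gamma+k\delta$ is $k$. So $\g^\gamma u^k$ lies in $\hp$ if $k>0$ and does not if $k<0$, while
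$\hp\cap\g=\p$. Therefore $\hp=\p\oplus u\g[u]$ and
$\hp/u\hp=\p\oplus u(\g/\p)\simeq\p\ltimes(\g/\p)^{\sf ab}$.
\end{proof}

\section{$\gN$-regular automorphisms and good generating systems}\label{sect:ggs}

Let $\g$ be semisimple again. One calls $\vth$ \emph{$\gN$-regular} if $\g_1$ contains a regular nilpotent
element of $\g$. Nilpotency will play no role below.

Let $H_1,\dots,H_l$ be $\vth$-generators, with $\deg H_j=m_j+1$ and $\vth(H_j)=\zeta^{r_j}H_j$. The
\emph{type} of $H_j$ is the residue $i_j\in\{0,\dots,m-1\}$ of $m_j+r_j$ modulo $m$. Let $k_i$ be the number
of generators of type $i$, and put $D_\vth=\sum_{i=0}^{m-1}i\dim\g_i$.

We identify $\g^*$ with $\g$ by means of $\kappa$. Recall that $\sum m_j=\frac12(\dim\g-l)$. By Kostant's
criterion~\cite[Theorem 9]{ko63}, the differentials $\mathsf d_eH_1,\dots,\mathsf d_eH_l$ at a regular element
$e$ are linearly independent. Hence they form a basis of the centraliser $\g^e$.

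\begin{thm}\label{thm:ggs}
Suppose that $\g_1$ contains a regular element $e$ of $\g$. Then, for any set of $\vth$-generators,
\begin{itemize}
\item[\sf (i)] $\deg_\vp H_j=(m-1)m_j+i_j$ for all $j$;
\item[\sf (ii)] $H_1,\dots,H_l$ is a {\sf g.g.s.};
\item[\sf (iii)] $\sum_j\deg_\vp H_j=D_\vth=\frac12\bigl((m-1)\dim\g+\sum_{i=0}^{m-1}(2i+1-m)k_i\bigr)$.
\end{itemize}
\end{thm}

\begin{proof}
Write $H_j$ in a basis of $\g$ consisting of $\vth$-eigenvectors. The $\vp$-degree of each monomial is
congruent to $r_j$ modulo $m$ and is at most $(m-1)(m_j+1)$. The largest integer with these two properties is
$N_j=(m-1)m_j+i_j$.

A basis vector vanishes at $e$ unless it lies in $\g_{m-1}$. So a monomial of $H_j$ can have a nonzero
differential at $e$ only if $m_j$ of its factors lie in $\g_{m-1}$. The congruence then forces the remaining
factor into $\g_{i_j}$. Such a monomial has $\vp$-degree $N_j$, and its differential at $e$ lies in
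$\g_{i_j}$. Since $\mathsf d_eH_j\ne0$, we conclude that
\[
    \deg_\vp H_j=N_j \qquad\text{and}\qquad \mathsf d_eH_j^\bullet=\mathsf d_eH_j\in\g_{i_j}.
\]
This proves {\sf (i)}. It also proves {\sf (ii)}, because these differentials are linearly independent.

It follows as well that $\dim(\g^e\cap\g_i)=k_i$. The cokernel of $\ad e\colon\g_i\to\g_{i+1}$ is dual to
$\g^e\cap\g_{m-1-i}$, and so $\dim\g_{i+1}-\dim\g_i=k_{m-1-i}-k_i$ (for $\gN$-regular $\vth$, this formula
goes back to~\cite{p05}). Multiplying by $i+1$ and summing over $0\le i\le m-1$, we get
$m\dim\g_0-\dim\g=(m-1)l-2\sum ik_i$. As $\dim\g_i=\dim\g_{m-i}$, this yields
\[
  2D_\vth=m(\dim\g-\dim\g_0)=(m-1)(\dim\g-l)+2\sum_i ik_i=2\sum_jN_j .
\]
Since $l=\sum k_i$, this is {\sf (iii)}.
\end{proof}

Together with Corollary~\ref{cor:pc}, this shows that $\gZ_\times$ is a polynomial algebra whenever $\g_1$
contains a regular element of $\g$.

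\end{document}
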